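# The differential Artin–Rees theorem for quasi-excellent rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Jeffries proved that finitely many differential operators detect membership in the powers of all ideals, up to a uniform shift of exponent. Their theorem covers algebras essentially of finite type over a field that have no embedded primes. We prove such a theorem for every finitely generated module over every finite-dimensional quasi-excellent ring containing a field. In this generality the operators take values in completions, and we show that this is unavoidable. For finitely generated algebras over a field we determine exactly which operators work. In mixed characteristic the statement is false, and we prove a non-additive substitute.

## 1. Introduction

Throughout, $R$ is a commutative Noetherian ring, and "finite module" means finitely generated module. A *differential operator* of order $\le e$ between $R$-modules is an additive map whose $(e+1)$-fold commutators with elements of $R$ all vanish.

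Call a map $\theta:X\to Y$ between $R$-modules *bounded*, respectively *coercive*, if there is an integer $c\geq 0$ such that
$$\theta(J^{n+c}X)\subseteq J^nY,\qquad\text{respectively}\qquad \theta^{-1}(J^{n+c}Y)\subseteq J^nX,$$
for **all** ideals $J\subseteq R$ and all $n\ge0$.

### Previous results

Let $R$ be quasi-excellent of finite Krull dimension. Ma, McDonald, R.G. and Schwede [MMRS] proved the following two statements. Huneke [H] had conjectured them and proved them for large classes of rings.

* **(AR)** For finite modules $X\subseteq Y$ there is $c$ with $J^{n+c}Y\cap X\subseteq J^nX$ for all $J,n$.
* **(BS)** If $R$ is reduced, there is $b$ with $\overline{J^{n+b}}\subseteq J^n$ for all $J,n$.

Sznajdman [S] used differential operators to extend (BS) to nonreduced analytic local rings of pure dimension. The best differential Artin–Rees theorem I know of is the following.

> **Theorem** (Cid-Ruiz–Jeffries [CJ, Theorem A]). If $R$ is essentially of finite type over a field $k$ and has no embedded primes, there is a coercive $k$-linear differential operator $R\to(R_{\rm red})^m$ for some $m$.

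The components of an injective operator of this kind are called *Noetherian operators*. For modules and for embedded primes, such operators are constructed in [C, CS] under finiteness hypotheses over a base ring, without uniform estimates. The paper [MMRS] also cites work of Katz and Polstra on (BS) for nonreduced rings. I have not seen that work and make no comparison with it.

### New results

Put $\widehat R=\prod_{\mathfrak m}\widehat{R}_{\mathfrak m}$, the product of the completions at all maximal ideals. It is faithfully flat over $R$. For a finite module $M$ put
$$\widehat M=M\otimes_R\widehat R=\prod_{\mathfrak m}\widehat M_{\mathfrak m},\qquad \operatorname{amult}(M)=\sum_{\mathfrak p\in\operatorname{Ass}M}\operatorname{length}H^0_{\mathfrak p}(M_{\mathfrak p}).$$
The latter is the arithmetic multiplicity, as in [CS].

**Theorem A.** *Let $R$ be a quasi-excellent ring of finite dimension containing a field. Let $M$ be a finite module and $\ell=\operatorname{amult}(M)$.*

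1. *There are $\mathfrak p_1,\dots,\mathfrak p_\ell\in\operatorname{Ass}M$, differential operators $\delta_i:M\to\widehat{R/\mathfrak p_i}$, and an integer $c$ such that, for all $J$, $n$ and $f\in M$,*
$$\delta_i(f)\in J^{n+c}\,\widehat{R/\mathfrak p_i}\ \text{ for all } i\quad\Longrightarrow\quad f\in J^nM .$$
*This remains true with $J^{n+c}$ replaced by the integral closure of its image in $R/\mathfrak p_i$.*
2. *Let $N$ be a finite module. A coercive differential operator $M\to\widehat N^{\,m}$ exists for some $m$ if and only if $\operatorname{Ass}M\subseteq\operatorname{Ass}N$. In that case $m=\ell$ suffices.*
3. *The hats in (1) and (2) can be omitted if $R$ is $F$-finite, or is essentially of finite type over an equicharacteristic complete local ring or a complex analytic local ring. If $R$ is essentially of finite type over a field $k$, the operators can also be taken $k$-linear.*

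The theorem of [CJ] is the last case of (3), with $M=R$ and $N=R_{\rm red}$.

Theorem A does not follow by inserting [MMRS] into the proof in [CJ], because Noetherian operators need not exist. Example 7.1 is an excellent Cohen–Macaulay local $\mathbb Q$-algebra with no injective differential operator $R\to(R_{\rm red})^m$. So the hats are necessary in general. Example 7.2 shows that "containing a field" cannot be replaced by "flat over $\mathbb Z$".

The next two theorems concern an arbitrary given operator.

**Theorem B.** *Let $R$ be quasi-excellent of finite dimension, and let $\delta:M\to N$ be a differential operator between finite modules. Let $K$ be the largest submodule contained in $\ker\delta$. There are $r_1,\dots,r_m\in R$ and an integer $c$ such that, for all $J,n,f$,*
$$\delta(r_if)\in J^{n+c}N\ \text{ for all } i\quad\Longrightarrow\quad f\in J^nM+K.$$

For operators of order zero this is (AR).

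**Theorem C.** *Let $R$ be an algebra over a field $k$, and let $\delta:M\to N$ be a $k$-linear differential operator between finite modules.*

1. *If $R$ is finitely generated over $k$, then $\delta$ is coercive if and only if the induced map $\widehat M_{\mathfrak m}\to\widehat N_{\mathfrak m}$ is injective for every maximal ideal $\mathfrak m$.*
2. *If $\operatorname{char}k>0$ and $R$ is essentially of finite type over $k$, there is $c$ with $\delta^{-1}(J^{n+c}N)\subseteq J^nM+\ker\delta$ for all $J,n$.*

So in positive characteristic, *every* set of Noetherian operators satisfies the theorem of [CJ]. This fails in characteristic zero: $d/dx-1$ is injective on $\mathbb Q[x]$, but it kills the formal series $e^x$.

**Theorem D.** *Let $R$ be essentially of finite type over $\mathbb Z$, or over a complete local ring whose residue field has positive characteristic and is $F$-finite. Let $M,N$ be finite modules with $\operatorname{Ass}M\subseteq\operatorname{Ass}N$. Then there is a bounded and coercive map $M\to N^m$ for some $m$. It is built by sums and compositions from differential operators, Cartier maps and Teichmüller lifts.*

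The constants in these theorems come from (AR) and (BS), and are not effective.

### Method and credit

The main new step is Theorem 4.1. It splits the projection $R/\mathfrak p^{e+1}\to R/\mathfrak p$ by differential operators in all completions, with a single denominator.

The dévissage in Lemma 2.1 is taken from [CJ]. Passing to commutators to obtain linear maps goes back to [B] and is also used in [CJ]. Using Gabber's uniformization to obtain uniform bounds follows [MMRS]. Lemma 4.2 adapts Newton's method in the form used by Tougeron and Elkik [E]. Non-additive substitutes for derivations in mixed characteristic are due to Joyal and Buium, and were applied to powers of ideals in [DGJ].

## 2. Dévissage and the proof of Theorem B

Let $\delta:X\to Y$ have order $\le e$. We use these standard facts.

* **(D1)** $\delta(J^{n+e}X)\subseteq J^nY$. In particular, $\delta$ is bounded and extends to adic completions.
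* **(D2)** $\sum_{i=0}^{e+1}(-1)^i\binom{e+1}{i}r^{e+1-i}\delta(r^if)=0$ for $r\in R$ and $f\in X$.
* **(D3)** If $IX=0$, then $I^{e+1}\delta(X)=0$.
* **(D4)** If $R$ is essentially of finite type over a Noetherian ring $T$, $X$ is finite, and $\delta$ is $T$-linear, then $\delta(X)$ lies in a finite submodule of $Y$.

Fact (D1) follows by induction from $\delta(rf)=r\delta(f)+[\delta,r](f)$. Facts (D2) and (D3) follow by expanding commutators. Fact (D4) holds because the modules of principal parts are finite. Differential operators can also be composed and localized; see [EGA, §16].

In Sections 2–4, $R$ is quasi-excellent of finite dimension. The symbol $\widetilde X$ denotes either $X$ or $\widehat X$, with one choice fixed throughout an argument. This functor is exact on finite modules, and $J\widetilde X\cap X=JX$.

**Lemma 2.1.** *Let $M=M_0\supseteq\dots\supseteq M_\ell$ and $N_1,\dots,N_\ell$ be finite modules. Let $\delta_i:M\to\widetilde N_i$ be differential operators. Suppose that $\delta_i|_{M_{i-1}}$ is an $R$-linear map into $N_i$ with kernel $M_i$. Then there is $c$ such that, for all $J,n,f$,*
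$$\delta_i(f)\in J^{n+c}\widetilde N_i\ \text{ for all } i\quad\Longrightarrow\quad f\in J^nM+M_\ell .$$

*Proof.* Let $e$ bound the orders. Let $a$ be an (AR) constant for all the inclusions $\delta_i(M_{i-1})\subseteq N_i$. Put $c=\ell(a+e)$ and $n_i=n+(\ell-i)(a+e)$.

We show that $f\in M_i+J^{n_i}M$ by induction on $i$, the case $i=0$ being trivial. Write $f=f'+f''$ with $f'\in M_{i-1}$ and $f''\in J^{n_{i-1}}M$. By (D1),
$$\delta_i(f')=\delta_i(f)-\delta_i(f'')\in J^{n_i+a}\widetilde N_i\cap N_i=J^{n_i+a}N_i .$$
By (AR), $\delta_i(f')\in\delta_i(J^{n_i}M_{i-1})$. Hence $f'\in M_i+J^{n_i}M$. ∎

**Lemma 2.2.** *Let $M$ be finite and $\ell=\operatorname{amult}(M)$. There is a chain $M=M_0\supset\dots\supset M_\ell=0$ in which $M_i$ is the kernel of a linear map $\psi_i:M_{i-1}\to R/\mathfrak p_i$, with $\mathfrak p_i$ minimal in $\operatorname{Supp}M_{i-1}$. In particular $\mathfrak p_i\in\operatorname{Ass}M$.*

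*Proof.* Let $L\ne0$ be finite, and let $\mathfrak p$ be minimal in its support. Clearing denominators in a nonzero functional on $L\otimes k(\mathfrak p)$ gives a nonzero map $\psi:L\to R/\mathfrak p$. Passing from $L$ to $\ker\psi$ lowers the term of $\operatorname{amult}$ at $\mathfrak p$ by one. The other terms do not change, because $H^0_{\mathfrak q}((R/\mathfrak p)_{\mathfrak q})=0$ for $\mathfrak q\ne\mathfrak p$. Now iterate. ∎

**Proof of Theorem B.** Let $\delta$ have order $\le e$. Let $\mathcal C_i$ be the set of $i$-fold commutators of $\delta$ with elements of $R$, and put
$$K_i=\{f\in M:\theta(Rf)=0\text{ for all }\theta\in\mathcal C_i\}.$$
These are submodules, and $K=K_0\subseteq K_1\subseteq\dots\subseteq K_{e+1}=M$.

Each $\theta\in\mathcal C_i$ is $R$-linear on $K_{i+1}$, and the common kernel of these restrictions is $K_i$. Since $\operatorname{Hom}_R(K_{i+1},N)$ is Noetherian, finitely many of them already have common kernel $K_i$. Apply Lemma 2.1 to these finite tuples of operators.

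Each chosen commutator is a finite $R$-linear combination of maps $f\mapsto\delta(rf)$. Take for $r_1,\dots,r_m$ all the elements $r$ that occur. ∎

## 3. Quasi-sections and the proof of Theorem A

Fix a prime $\mathfrak p$. Write $A=R/\mathfrak p$ and $R_\nu=R/\mathfrak p^{(\nu)}$, where $\mathfrak p^{(\nu)}$ is the symbolic power. A *quasi-section* is a map $\sigma:\widetilde A\to\widetilde R_\nu$ whose composite with the projection to $\widetilde A$ is multiplication by some nonzero $s\in A$.

Suppose we are given such a $\sigma$, a finite $R_\nu$-module $X$, and a nonzero linear map $\chi:X\to A$. Choose $x\in X$ with $\chi(x)\ne0$, and choose $t\in R\setminus\mathfrak p$ lifting $s\chi(x)$. Define
$$\rho(f)=tf-\sigma(\chi(f))\,x\qquad(f\in\widetilde X).\tag{3.1}$$
Then $\chi\rho=0$, so $\rho$ maps $\widetilde X$ into $\widetilde{\ker\chi}$. If $\sigma$ is a differential operator, then so is $\rho$, and $\rho$ is multiplication by $t$ on $\widetilde{\ker\chi}$.

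**Lemma 3.1.** *Suppose that for every $\nu$ there is a quasi-section $\widetilde A\to\widetilde R_\nu$ that is a differential operator. Let $L\subseteq M$ be finite modules and let $\psi:L\to A$ be linear. Then, for some $t\notin\mathfrak p$, the map $t\psi$ extends to a differential operator $M\to\widetilde A$.*

*Proof.* Extend $\psi$ to a linear map from $M$ to the injective hull $E=E_R(A)$. Its image lies in a finite module $X$ with $A\subseteq X\subseteq E$. Any such $X$ is killed by some $\mathfrak p^{(\nu)}$. It suffices to find a differential operator $\widetilde X\to\widetilde A$ that acts on $A$ as multiplication by an element outside $\mathfrak p$.

Induct on the length of $(X/A)_{\mathfrak p}$. If it is zero, then $tX\subseteq A$ for some $t\notin\mathfrak p$, and multiplication by $t$ works. Otherwise there is a nonzero linear map $\chi:X\to A$ vanishing on the submodule $A$. Compose the operator (3.1) with the operator given by induction for $\ker\chi$. ∎

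**Lemma 3.2.** *Suppose that $R_\nu$ is essentially of finite type over a Noetherian domain $T$, and that $T\to A$ is injective. Then there is a quasi-section $A\to R_\nu$ that is a $T$-linear differential operator.*

This is the setting of [C].

*Proof.* The ring $R_\nu$ embeds in the Artinian local ring $Q=(R_\nu)_{\mathfrak p}$. This ring contains $\operatorname{Frac}T$ and has residue field $F=\operatorname{Frac}A$. Lift a transcendence basis of $F$ over $\operatorname{Frac}T$ and apply Hensel's lemma. This gives a subfield $F_0\supseteq T$ of $Q$ over which $F$ is finite and purely inseparable.

Then $Q\otimes_{F_0}Q$ is Artinian local, so its diagonal ideal is nilpotent. Hence every $F_0$-linear map between $Q$-modules is a differential operator. Choose an $F_0$-linear section $F\to Q$, restrict it to $A$, and clear denominators using (D4). ∎

Lemma 3.2 applies, for every $\nu$, in the following cases.

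* **(a)** $R$ is essentially of finite type over $R_0$, an equicharacteristic complete local ring or a complex analytic local ring. Let $\mathfrak p_0\subseteq R_0$ be the contraction of $\mathfrak p$. Lift a system of parameters of $R_0/\mathfrak p_0$ to $R_0$. This gives a formal or convergent power series ring $T\to R_0$ such that $T\to R_0/\mathfrak p_0$ is finite and injective. Then $R_0/\mathfrak p_0^\nu$ is finite over $T$. If $R_0=k$ is a field, then $T=k$.
* **(b)** $R$ is $F$-finite of characteristic $p$. Take $T=A$, mapping to $R_\nu$ by $\bar x\mapsto x^q$, where $q\ge\nu$ is a power of $p$.
* **(c)** $R$ is as in Theorem D and $\operatorname{char}A=0$. Over $\mathbb Z$, take $T=\mathbb Z$. Over a complete local ring, argue as in (a) with a power series ring over a Cohen ring.

**Proof of Theorem A.** The hypothesis of Lemma 3.1 holds with hats by Theorem 4.1 below. In the cases listed in (3), it holds without hats by (a) and (b). All the constructions preserve $k$-linearity. So it suffices to prove (1) and (2) with $\widetilde{X}$ in place of $\widehat{X}$.

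(1) Take the chain of Lemma 2.2. By Lemma 3.1, some $t_i\psi_i$ with $t_i\notin\mathfrak p_i$ extends to a differential operator $\delta_i:M\to\widetilde{R/\mathfrak p_i}$. Since $\ker(t_i\psi_i)=M_i$, Lemma 2.1 applies. For the statement about integral closures, increase $c$ by a (BS) constant valid for all the domains $R/\mathfrak p_i$.

(2) If $\operatorname{Ass}M\subseteq\operatorname{Ass}N$, compose each $\delta_i$ with the map induced by an embedding $R/\mathfrak p_i\hookrightarrow N$. Then apply Lemma 2.1 again.

Conversely, suppose that $\mathfrak p=\operatorname{Ann}(f)$ lies in $\operatorname{Ass}M\setminus\operatorname{Ass}N$. Let $\delta:M\to\widetilde N^m$ have order $\le e$. By (D3), $\mathfrak p^{e+1}$ kills $\delta(Rf)$. Since $\mathfrak p\notin\operatorname{Ass}N$, some $s\notin\mathfrak p$ kills $(0:_N\mathfrak p^{e+1})$. By flatness, $s$ kills $\delta(Rf)$.

Now (D2) gives $\delta(s^{e+1}f)=0$, although $s^{e+1}f\ne0$. Taking $J=0$ and $n=1$ shows that $\delta$ is not coercive. ∎

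## 4. One denominator for all completions

**Theorem 4.1.** *Let $R$ be a quasi-excellent ring of finite dimension containing a field. Let $\mathfrak p$ be a prime, $A=R/\mathfrak p$, and $e\ge0$. There is a nonzero $a\in A$ such that, for every maximal ideal $\mathfrak m\supseteq\mathfrak p$, multiplication by $a$ on $\widehat A_{\mathfrak m}$ lifts to a differential operator*
$$\widehat A_{\mathfrak m}\longrightarrow \widehat R_{\mathfrak m}/\mathfrak p^{e+1}\widehat R_{\mathfrak m}$$
*of order $\le e$.*

Taking the product over $\mathfrak m$ and reducing modulo $\mathfrak p^{(e+1)}$ gives the quasi-section needed in Section 3.

We first construct lifts from Jacobian minors. We then bound these minors along every discrete valuation, independently of $\mathfrak m$. Finally (BS) turns the bound into a single element $a$.

Let $k$ be the prime field. Let $S=K[[Z_1,\dots,Z_d]]$, where $K\supseteq k$ is a field. Choose elements of $K$ whose differentials form a basis of $\Omega_{K/k}$, and let the dual derivations act on $S$ coefficientwise. Let $(z_\lambda)$ consist of these elements together with the $Z_i$. Let $(\partial_\lambda)$ be the corresponding family of derivations of $S$, including the $\partial/\partial Z_i$.

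**Lemma 4.2.** *Let $P\subseteq S$ be an ideal. Let $g_1,\dots,g_h\in P$ and $u\in S$ satisfy $uP\subseteq(g_1,\dots,g_h)$. Let $j$ be an $h\times h$ minor of $(\partial_\lambda g_i)$, with $j=1$ if $h=0$. Then multiplication by $u^{e+1}j^{2e}$ on $S/P$ lifts to a differential operator $S/P\to S/P^{e+1}$ of order $\le e$.*

*Proof.* Call the chosen derivations $\partial_1,\dots,\partial_h$. There is a ring homomorphism $\phi:S\to S[[T_1,\dots,T_h]]$ with
$$\phi(f)\equiv f+\sum_i\partial_i(f)T_i \pmod{(T)^2}.$$
On $K$ it exists, with values in $K[[T]]$, because $K$ is formally smooth over the perfect field $k$. Extend it continuously by $Z_l\mapsto Z_l+\sum_i\partial_i(Z_l)T_i$.

In vector notation, $\phi(g)=g+GT+H(T)$, where $\det G=j$ and the entries of $H$ lie in $(T)^2$. Substitute $T=j\operatorname{adj}(G)U$. The image of $g$ becomes $g+j^2(U+H'(U))$, with the entries of $H'$ in $(U)^2$.

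The substitution $U\mapsto U+H'(U)$ is an $S$-automorphism of $S[[U]]$. Composing with its inverse, we obtain a ring homomorphism
$$S\to S[[U]],\qquad f\mapsto\sum_\alpha D_\alpha(f)U^\alpha,$$
with $D_0=\mathrm{id}$ and $g_i\mapsto g_i+j^2U_i$. Multiplicativity shows that $D_\alpha$ has order $\le|\alpha|$, and that
$$D_\alpha(g_if)=g_iD_\alpha(f)+j^2D_{\alpha-\mathbf e_i}(f).$$
Here $\mathbf e_i$ is the $i$-th unit vector, and the last term is zero if $\alpha_i=0$.

Put
$$\Theta=\sum_{|\alpha|\le e}j^{2(e-|\alpha|)}(-g)^\alpha D_\alpha .$$
This operator has order $\le e$, and $\Theta(f)\equiv j^{2e}f \pmod P$. The sum for $\Theta(g_if)$ telescopes:
$$\Theta(g_if)=g_i\sum_{|\alpha|=e}(-g)^\alpha D_\alpha(f)\in P^{e+1}.$$
If $f\in P$, then $u^lf\in(g_1,\dots,g_h)$ for all $l\ge1$. So (D2) gives $u^{e+1}\Theta(f)\in P^{e+1}$. Thus $u^{e+1}\Theta$ induces the required operator. ∎

Write $H_i(B/A;W)$ for André–Quillen homology. We use its Jacobi–Zariski sequence, flat base change, and the vanishing of $H_2$ for local complete intersection maps [A]. We also use two published theorems.

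* **Gabber** [ILO, Exposé VII, Théorème 1.1]. A quasi-excellent integral Noetherian scheme has a finite covering by regular schemes of finite type in the alteration topology. This topology is generated by Zariski coverings and proper, surjective, generically finite maps.
* **Popescu** [P]. A regular ring containing a perfect field $k$ is a filtered colimit of smooth $k$-algebras.

By quasi-excellence we can fix $0\ne s\in A$ with $A_s$ regular.

**Lemma 4.3.** *There is $\kappa\geq1$ such that $s^\kappa H_1(A/k;W)=0$ for every homomorphism $A\to V$ to a valuation ring and every $V$-module $W$.*

*Proof.* Refine Gabber's covering of $\operatorname{Spec}A$ by finitely many affine schemes, and let $\operatorname{Spec}B$ be their disjoint union. Then $B$ is a regular $A$-algebra of finite type.

A map from the spectrum of a valuation ring lifts along a Zariski covering. After extending the valuation ring, it also lifts along a proper surjection. So for each $A\to V$ there are a faithfully flat extension $V\subseteq V'$ of valuation rings and an $A$-algebra map $B\to V'$. Since
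$$H_1(A/k;W)\otimes_VV'=H_1(A/k;W\otimes_VV'),$$
it suffices to find a $\kappa$ that works for all $B$-modules $W$.

By Popescu's theorem, $H_1(B/k;W)=0$. Hence $H_2(B/A;W)\to H_1(A/k;W)$ is surjective.

Since $B$ is of finite type over the Noetherian ring $A$, its cotangent complex is represented by a complex $F_\bullet$ of finite free $B$-modules. Let $C=\operatorname{coker}(F_3\to F_2)$, and let $\beta:C\to F_1$ be the induced map. Then $H_2(B/A;W)=\ker(\beta\otimes W)$.

The map $A_s\to B_s$ is a finite type map of regular rings, hence a local complete intersection. So $\beta_s$ stays injective after tensoring with any module. Its cokernel is finitely presented, so $\beta_s$ is split injective. Clearing denominators, some $s^\kappa\mathrm{id}_C$ factors through $\beta$. This $s^\kappa$ kills every $\ker(\beta\otimes W)$. ∎

**Proof of Theorem 4.1.**

*Step 1: presentations with a bounded number of equations.* The regular locus of each domain $R/\mathfrak q$ is open and nonempty. By Noetherian induction, there are finitely many primes $\mathfrak q\supseteq\mathfrak p$ such that every maximal ideal $\mathfrak m\supseteq\mathfrak p$ is a regular point of one of the $R/\mathfrak q$.

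Fix a finite generating sequence $\mathbf x$ for each of these primes. Let $r$ bound the numbers of generators of the finitely many Koszul homology modules $H_1(\mathbf x;A)$.

Now fix $\mathfrak m$, choose such a $\mathfrak q=(\mathbf x)$, and put $\Lambda=\widehat A_{\mathfrak m}$. Let $K$ be a coefficient field of $\widehat R_{\mathfrak m}$. Let $\mathbf y$ lift a regular system of parameters of $(R/\mathfrak q)_{\mathfrak m}$. We get a surjection
$$S=K[[\mathbf X,\mathbf Y]]\to\widehat R_{\mathfrak m},\qquad \mathbf X\mapsto\mathbf x,\quad\mathbf Y\mapsto\mathbf y.$$
Write $\Lambda=S/P$. The induced map $K[[\mathbf Y]]\to\widehat R_{\mathfrak m}/\mathfrak q\widehat R_{\mathfrak m}$ is an isomorphism, so $P\subseteq(\mathbf X)$. Therefore
$$P/(\mathbf X)P=\operatorname{Tor}_1^S(S/(\mathbf X),\Lambda)=H_1(\mathbf x;A)\otimes_A\Lambda .$$
By Nakayama's lemma, $P$ is generated by $r$ elements.

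Let $\mathfrak l\subseteq\Lambda$ be the set of elements whose multiplication map lifts to an operator $\Lambda\to\widehat R_{\mathfrak m}/\mathfrak p^{e+1}\widehat R_{\mathfrak m}$ of order $\le e$. It is an ideal. It contains the images of all the elements $u^{e+1}j^{2e}$ of Lemma 4.2.

*Step 2: the conormal map along a valuation.* Let $\gamma:\Lambda\to V$ be a local homomorphism to a discrete valuation ring, with $\gamma(s)\ne0$. Let $\varpi$ be a uniformizer. Write $v$ for the valuation and for its pullbacks to $S$ and $A$. Put $w=\kappa v(s)$ and $W=V/\varpi^tV$, where $t\ge1$.

We claim that $\varpi^w$ kills the kernel of the $V$-linear map
$$\partial:P\otimes_SW\to\bigoplus_\lambda W,\qquad f\otimes\xi\mapsto(\partial_\lambda(f)\xi)_\lambda .$$

The module $W$ is killed by $\mathfrak m^t$. The map $A\to\Lambda$ is flat and is an isomorphism modulo $\mathfrak m^t$. So $H_1(\Lambda/A;W)=0$ by base change. Hence $H_1(\Lambda/k;W)$ is a quotient of $H_1(A/k;W)$, and $\varpi^w$ kills it by Lemma 4.3. The exact sequence
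$$H_1(\Lambda/k;W)\to P\otimes_SW\xrightarrow{\ d\ }\Omega_{S/k}\otimes_SW$$
shows that $\varpi^w$ kills $\ker d$.

Finally, for $f\in S$ and $\xi\in W$ we have
$$df\otimes\xi=\sum_\lambda dz_\lambda\otimes\partial_\lambda(f)\xi,$$
with only finitely many $\partial_\lambda(f)\xi$ nonzero. Indeed, this holds for polynomials, and all the terms vanish when $f\in(\mathbf X,\mathbf Y)^{t+1}$. So $\partial$ does map into the direct sum, and $\ker\partial\subseteq\ker d$. This proves the claim.

*Step 3: bounding $u$ and $j$.* Let $\Gamma$ be the torsion submodule of $P\otimes_SV$. Choose $g_1,\dots,g_h\in P$ whose images form a basis modulo $\Gamma$. Then $P\otimes_SV=\Gamma\oplus V^h$, and $\Gamma$ has at most $r-h$ generators. Choose $t>w$ with $\varpi^t\Gamma=0$, so that $P\otimes_SW=\Gamma\oplus W^h$.

Each $\partial_\lambda$ induces a linear map $P\otimes_SV\to V$, which must kill $\Gamma$. So $\Gamma\subseteq\ker\partial$, and $\varpi^w\Gamma=0$ by Step 2. Hence $\operatorname{length}\Gamma\le(r-h)w$.

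We have $\Gamma\cong(P/(g_1,\dots,g_h))\otimes_SV$. The zeroth Fitting ideal commutes with base change and is contained in the annihilator. So there is $u\in S$ with
$$uP\subseteq(g_1,\dots,g_h),\qquad v(u)\le(r-h)w .$$

Next consider the matrix $(\gamma(\partial_\lambda g_i))$ over $V$, keeping the finitely many rows $\lambda$ that are nonzero modulo $\varpi^t$. Its kernel on $W^h$ is killed by $\varpi^w$, and $t>w$. By Smith normal form, it has rank $h$ and all its elementary divisors have valuation $\le w$. So some $h\times h$ minor $j$ of $(\partial_\lambda g_i)$ has $v(j)\le hw$.

Thus $\mathfrak l$ contains an element of valuation at most
$$(e+1)(r-h)w+2ehw\ \le\ \mu\, v(s),\qquad\text{where }\mu=2(e+1)r\kappa+1 .$$

*Step 4: conclusion.* We have shown that $\gamma(s^\mu)\in\mathfrak lV$ for every local homomorphism $\gamma$ from $\Lambda$ to a discrete valuation ring. (This is trivial when $\gamma(s)=0$.) By the valuative criterion for integral dependence [HS, §6.8], $s^\mu\in\overline{\mathfrak l}$.

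Let $b$ be a (BS) constant for $A$. For $t\ge1$, write $\mathfrak l+\mathfrak m^t\Lambda=I\Lambda$, where $I\supseteq\mathfrak m^tA$ is an ideal of $A$. Integral dependence descends along the faithfully flat map $A_{\mathfrak m}\to\Lambda$. At all other maximal ideals, $I$ is the unit ideal. Hence $s^\mu\in\overline I$, and so
$$s^{\mu(b+1)}\in\overline{I^{b+1}}\subseteq I.$$
This holds for all $t$, so Krull's intersection theorem gives $s^{\mu(b+1)}\in\mathfrak l$. The element $a=s^{\mu(b+1)}$ does not depend on $\mathfrak m$. ∎

## 5. Proof of Theorem C

**Proof of (2).** Ideals lift along surjections, so we may assume that $R$ is a localization of a polynomial ring over $k$. Let $q$ be a power of the characteristic exceeding the order of $\delta$. The $q$-fold commutator with $r$ equals the commutator with $r^q$. So $\delta$ is linear over $R'=k[R^q]$. The ring $R'$ is essentially of finite type over $k$, and $R$ is finite over it.

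Let $a$ be an (AR) constant for $\delta(M)\subseteq N$ over $R'$, and let $b$ be a (BS) constant for $R$. Given $J$, let $J'\subseteq R'$ be generated by the $q$-th powers of the elements of $J$. Then $J'R\subseteq J^q\subseteq\overline{J'R}$. Hence $J^{q(m+a+b)}\subseteq J'^{\,m+a}R$ for all $m\geq0$, and therefore
$$\delta^{-1}(J^{q(m+a+b)}N)\subseteq J'^{\,m}M+\ker\delta\subseteq J^{qm}M+\ker\delta .$$
Taking $m=\lceil n/q\rceil$ shows that $c=q(a+b+1)$ works. ∎

Call $\delta$ *formally injective* if it is injective on the completions at all maximal ideals. This property passes to the restriction of $\delta$ to a submodule.

**Lemma 5.1.** *Let $R$ be finitely generated over a field $k$ of characteristic zero. Let $\delta:L\to N$ be a formally injective $k$-linear differential operator between finite modules. Let $\mathfrak p$ be minimal in $\operatorname{Supp}L$, put $A=R/\mathfrak p$, and let $\psi:L\to A$ be linear. Then $\eta\delta=a\psi$ for some differential operator $\eta:N\to A$ and some nonzero $a\in A$.*

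*Proof.* We may invert finitely many elements outside $\mathfrak p$. Formal injectivity persists, because maximal ideals contract to maximal ideals. The operator $\eta$ that we construct is $k$-linear, so its denominators can be cleared by (D4).

*Reduction to a matrix of operators.* After localizing, a power of $\mathfrak p$ kills $L$. By (D3), a power of $\mathfrak p$ also kills $N'=R\,\delta(L)$. By the Artin–Rees lemma, $N'$ embeds in $N/\mathfrak p^tN$ for large $t$. So $L\to N/\mathfrak p^tN$ is still formally injective, and we may assume that $\mathfrak p$ is nilpotent in $R$.

Localize further so that $A$ is smooth over $k$ and $\Omega_{A/k}$ has a basis $dx_1,\dots,dx_d$. Then $R\to A$ has a $k$-algebra section, and $R$ is finite over $A$. Localize once more so that $L\cong A^u$ and $N\cong A^v$ as $A$-modules.

In the Noetherian ring $R\otimes_kR$, the diagonal ideal of $R$ and the ideal generated by the diagonal ideal of $A$ have the same radical. So a $k$-linear map of $R$-modules is a differential operator over $R$ exactly when it is one over $A$. Thus $\delta$ is a $v\times u$ matrix over the ring $\mathcal D=\bigoplus_\alpha A\,\partial^\alpha$ of differential operators on $A$.

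*The matrix has a left inverse after localization.* Let $Q$ be the quotient of the left module $\mathcal D^u$ by the submodule generated by the rows of $\delta$. For the order filtration, $\operatorname{gr}Q$ is a finite module over a polynomial ring over $A$. By generic freeness, after localizing it is $A$-free. Its graded pieces are then projective, so $Q\cong\operatorname{gr}Q$ is $A$-free.

Suppose that $Q\ne0$. Choose a maximal ideal $\mathfrak m$ and a nonzero $A$-linear map $\lambda:Q\to k'=A/\mathfrak m$. We have $\widehat A_{\mathfrak m}=k'[[t_1,\dots,t_d]]$, with $t_i=x_i-x_i(\mathfrak m)$ and $\partial_i=\partial/\partial t_i$. Define
$$\Phi(\xi)=\sum_\alpha\lambda(\partial^\alpha \xi)\,\frac{t^\alpha}{\alpha!}\qquad(\xi\in Q).$$
By the Leibniz and Taylor formulas, $\Phi:Q\to\widehat A_{\mathfrak m}$ is $\mathcal D$-linear. It is nonzero because $\lambda$ is. The images of the $u$ standard generators then form a nonzero element of $\widehat L_{\mathfrak m}$ killed by $\delta$. This contradicts formal injectivity.

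So $Q=0$, which means that $\delta$ has a left inverse $\eta_0$ over $\mathcal D$. Take $\eta=\psi\eta_0$. ∎

**Proof of (1).** Suppose that $\delta$ is coercive with constant $c$ and has order $\le e$. Let $\hat f\in\widehat M_{\mathfrak m}$ be killed by $\delta$. Choose $f\in M$ congruent to $\hat f$ modulo $\mathfrak m^{n+c+e}$. Then $\delta(f)\in\mathfrak m^{n+c}N$, so $f\in\mathfrak m^nM$. Thus $\hat f\in\mathfrak m^n\widehat M_{\mathfrak m}$ for every $n$, and $\hat f=0$.

Conversely, let $\delta$ be formally injective. Then $\delta$ is injective, so in positive characteristic (2) applies.

In characteristic zero, apply Lemma 5.1 to each map $\psi_i:M_{i-1}\to R/\mathfrak p_i$ of Lemma 2.2. We obtain operators $\eta_i$ such that $\eta_i\delta$ restricts on $M_{i-1}$ to a nonzero multiple of $\psi_i$. By Lemma 2.1, the tuple $(\eta_i\delta)_i$ is coercive. The $\eta_i$ are bounded, so $\delta$ is coercive. ∎

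## 6. Proof of Theorem D

The ring $R$ is excellent of finite dimension, so (AR) and (BS) are available. Fix a prime $\mathfrak p$ and put $A=R/\mathfrak p$.

*Step 1: there is a bounded quasi-section $A\to R_\nu$ for every $\nu$.* If $\operatorname{char}A=0$, use Lemma 3.2 in case (c).

Otherwise $A$ has characteristic $p>0$ and is $F$-finite. Put $q=p^{\nu-1}$. Since $p\in\mathfrak p$, a congruence $x\equiv y\pmod{\mathfrak p^i}$ with $i\ge1$ implies $x^p\equiv y^p\pmod{\mathfrak p^{i+1}}$. So the *Teichmüller lift*
$$\tau:A\to R_\nu,\qquad\tau(\bar x)=x^q,$$
is well defined.

Choose $b_1,\dots,b_l\in R$ whose images form a basis of $F=\operatorname{Frac}A$ over $F^q$. Since $A$ is finite over $A^q$, we can clear denominators in the coordinate functions. This gives $0\ne s\in A$ and maps $\phi_i:A\to A$ with
$$s^qf=\sum_i b_i\,\phi_i(f)^q\qquad(f\in A).$$
The $\phi_i$ are *Cartier maps*: they are additive, and $\phi_i(g^qf)=g\phi_i(f)$. Thus
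$$\sigma(f)=\sum_ib_i\,\tau(\phi_i(f))$$
is a quasi-section.

Let $b$ be a (BS) constant for $A$, and let $I=JA$. Write $I^{[q]}$ for the ideal generated by $q$-th powers of elements of $I$. Since $I^q\subseteq\overline{I^{[q]}}$, we have $I^{q(m+b)}\subseteq(I^m)^{[q]}$. Each $\phi_i$ maps the latter ideal into $I^m$, and $\tau(I^m)\subseteq J^{qm}R_\nu$. Hence $\sigma$ is bounded, with constant $q(b+1)$.

*Step 2: if $X$ is finite and $\operatorname{Ass}X\subseteq\{\mathfrak p\}$, there is a bounded coercive map $X\to A^m$.* Induct on the length of $X_{\mathfrak p}$, the case $X=0$ being trivial. The module $X$ is killed by some $\mathfrak p^{(\nu)}$. Choose a nonzero linear map $\chi:X\to A$, define $\rho$ by (3.1), and consider
$$(\chi,\rho):X\to A\oplus\ker\chi .$$
The map $\rho$ is bounded as a map into $X$. By (AR), it is also bounded as a map into $\ker\chi$. So $(\chi,\rho)$ is bounded.

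The identity $tf=\rho(f)+\sigma(\chi(f))x$ expresses multiplication by $t$ as $(\chi,\rho)$ followed by a bounded map. Multiplication by $t$ is injective on $X$, hence coercive by (AR). So $(\chi,\rho)$ is coercive. Both properties are stable under composition and finite direct sums, so induction applied to $\ker\chi$ finishes this step.

*Step 3.* By primary decomposition, $M$ embeds in a finite direct sum of such modules $X$, one for each $\mathfrak p\in\operatorname{Ass}M$. Each of the corresponding domains $R/\mathfrak p$ embeds in $N$. All these embeddings are bounded, and they are coercive by (AR). Compose them with the maps from Step 2. ∎

For $M=R=\mathbb Z/p^2$, the construction gives $f\mapsto(f,\,(f-f^p)/p)\in\mathbb F_p^2$. No additive map $\mathbb Z/p^2\to\mathbb F_p^m$ is injective, so additivity cannot be required in Theorem D.

## 7. Sharpness of Theorem A

In both examples $\epsilon^2=0$. We use that a principal ideal domain of characteristic zero is excellent, and that a Noetherian ring is excellent if its reduction is.

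**Example 7.1 (completion is necessary).** *There is a one-dimensional excellent Cohen–Macaulay local $\mathbb Q$-algebra $R$ with a nonzero element that is killed by every differential operator $R\to R_{\rm red}$.*

Let $y=e^x$ and $K=\mathbb Q(x,y)\subseteq\mathbb Q((x))$. Let $A=K\cap\mathbb Q[[x]]$, a discrete valuation ring.

There are countably many equations $E(z)=g$ with $g\in K$ and $0\ne E\in K\langle d/dx\rangle$. Each has at most countably many solutions in $\mathbb Q[[x]]$, since the kernel of $E$ is finite-dimensional over $\mathbb Q$. Choose $z\in\mathbb Q[[x]]$ solving none of them, and put
$$R=\{a+b\epsilon\in\mathbb Q[[x]][\epsilon]\ :\ a\in A,\ \ b-z\,\partial a/\partial y\in K\}.$$
This is a ring. The map $R\to A$ is surjective, because the polar part of $z\,\partial a/\partial y$ lies in $K$. Its kernel is $A\epsilon=R\epsilon$. So $R$ is Noetherian, local and excellent, with $R_{\rm red}=A$ and with $x$ a nonzerodivisor. The subring $\mathbb Q[x,\epsilon]$ is $x$-adically dense in $R$.

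Let $\delta:R\to A$ be a differential operator. On $\mathbb Q[x,\epsilon]$ it has the form
$$\delta(a+b\epsilon)=E_0(a)+E_1(b),\qquad E_0,E_1\in A\langle d/dx\rangle.$$
By (D1) and density, this formula holds on all of $R$. Evaluating at $y+z\epsilon\in R$ gives $E_1(z)\in K$, since $E_0(y)\in K$. Hence $E_1=0$, and so $\delta(\epsilon)=0$.

**Example 7.2 (flatness over $\mathbb Z$ does not suffice).** *There is a one-dimensional excellent $\mathbb Z$-flat ring $R$, without embedded primes, that has no coercive differential operator into any $R_{\rm red}$-module.*

For each prime number $p$ let $\pi_p=p^{1/p}$. Let $K$ be the field generated by all the $\pi_p$. For each $p$, choose a valuation ring $O_p$ of $K$ lying over $\mathbb Z_{(p)}$.

The subfield $K_p'=\mathbb Q(\pi_l:l\ne p)$ is unramified at $p$. So $O'_p=O_p\cap K'_p$ is a discrete valuation ring with uniformizer $p$. Since $X^p-p$ is an Eisenstein polynomial over it,
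$$O_p=O_p'[\pi_p]\cong O'_p[X]/(X^p-p).$$

Each nonzero element of $K$ is a unit in almost all $O_p$, and $\pi_p$ is a unit in $O_l$ for $l\ne p$. So $A=\bigcap_pO_p$ is a unique factorization domain whose primes are the $\pi_p$. They are pairwise comaximal, so $A$ is a principal ideal domain, and $K/A=\bigoplus_pK/O_p$.

Let $D_p:O_p\to K/O_p$ be the $O_p'$-derivation with $D_p(\pi_p)=1/(p\pi_p^{p-1})$. Each $a\in A$ lies in $K_p'$ for almost all $p$. So the $D_p$ define a derivation $D:A\to K/A$. Put
$$R=\{a+b\epsilon\in K[\epsilon]\ :\ a\in A,\ \ b+A=D(a)\}.$$
This ring is an extension of $A$ by $A\epsilon=R\epsilon$. It is therefore excellent, one-dimensional and $\mathbb Z$-flat, and it has no embedded primes.

The element $x_p=\pi_p+\epsilon/(p\pi_p^{p-1})$ lies in $R$ and satisfies $x_p^p=p+\epsilon$. Let $Y$ be any $A$-module, and let $\delta:R\to Y$ have order $\le e$. Since $p$ acts on $Y$ as $x_p^p$, (D1) gives, for every $p>e$,
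$$\delta(\epsilon)=\delta(x_p^p)-p\,\delta(1)\in x_p^{\,p-e}Y .$$
But $x_pR\cap A\epsilon=\pi_pA\epsilon$, so $\epsilon\notin x_pR$. Taking $J=x_pR$ and $n=1$, and letting $p\to\infty$, shows that $\delta$ is not coercive.
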